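# A short proof of a polylogarithmic approximation for Asymmetric A Priori TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christalla, Puhlmann and Traub gave a randomized $O(\log^8 n)$-approximation for Asymmetric A Priori TSP with running time $n^{O(\log n)}$. We give a short, self-contained proof of their theorem by running a recursive greedy algorithm directly in the input metric. The proof also improves the ratio to $O(\log^2 n)$ and yields a deterministic algorithm.

## 1. Introduction

An instance of *Asymmetric A Priori TSP* consists of a set $V$ of $n\ge2$ vertices, distances $c:V\times V\to\mathbb R_{\ge0}$ satisfying the triangle inequality, and probabilities $p_v\in[0,1]$. The random set $A$ of *active* vertices contains each $v$ independently with probability $p_v$. A *tour* $T$ is a cyclic order of $V$. Its restriction to $A$ is denoted $T[A]$, and has length $0$ if $|A|\le1$. The goal is to minimize
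$$f(T)=\mathbb E\,c(T[A]).$$
Let $\mathrm{OPT}$ denote the minimum.

**Previous results.** For symmetric distances, constant-factor approximations are due to Shmoys and Talwar [ST] and to Garg, Gupta, Leonardi and Sankowski [GGLS]. Blauth, Neuwohner, Puhlmann and Vygen [BNPV] obtained the ratio $3.1$.

The first nontrivial results for asymmetric distances are due to Christalla, Puhlmann and Traub [CPT]. They gave a polynomial-time $O(\sqrt n)$-approximation and showed that the adaptivity gap is $\Omega(n^{1/4}/\log n)$. Their main theorem [CPT, Theorem 1.3] gives a randomized algorithm with running time $n^{O(\log n)}$ and expected ratio $O(\log^8n)$. I know of no other proof of that theorem and no improvement of it. We prove the following stronger statement.

**Theorem.** *There is a deterministic algorithm with running time $n^{O(\log n)}$ that, for every instance of Asymmetric A Priori TSP, computes a tour $T$ with $f(T)\le O(\log^2n)\cdot\mathrm{OPT}$.*

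Running time counts arithmetic operations. For rational input, all numbers involved have polynomial bit length.

**What is new.** The proof in [CPT] ends with a dynamic program that must count distinct covered vertices, and therefore works on paths that are monotone in a fixed order of $V$. Its main technical challenge is to reach that setting. This takes a hierarchy of directed low-diameter decompositions and a long recursive argument that removes backward edges from a tour [CPT, Sections 5 and 6].

We show that monotonicity is unnecessary. We work with arbitrary sequences, repetitions allowed, and bound their expected length by the length of a coarse *skeleton* plus a *toll* for each entry served. A toll depends only on the entries met while locating that entry by binary search. A recursive greedy algorithm has already guessed those entries, so it can evaluate the toll, and it handles repetitions automatically. No decomposition, reordering argument or dynamic program is needed. Beyond elementary probability, the proof uses no outside result.

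**What is borrowed.** Several ideas come from [CPT]:

- treating vertices of very small probability separately;
- splitting the other vertices into copies, as also in [BNPV];
- bounding $\mathrm{OPT}$ from below by the distances from each copy to its next $k$ successors;
- routing pairs through dyadic pivots after a random shift;
- using greedy set cover [Ch] as the outer loop.

The recursion in Section 4 adapts the recursive greedy algorithm of Chekuri and Pál [CP]. We replace its guessing of budgets by a depth-dependent objective, in the spirit of distorted greedy algorithms [F, HFWK].

## 2. Preliminaries

We may set $c(v,v)=0$ for all $v$. Deleting visits from a closed walk (*shortcutting*) never increases its length. Write
$$\rho(u,v)=c(u,v)+c(v,u),\qquad p(X)=\sum_{v\in X}p_v .$$
Fix an optimal tour $T^*$. By shortcutting, $\rho(u,v)\le c(T^*[A])$ whenever $u,v\in A$. Applying this to each arc of $T[A]$ gives
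$$f(T)\le n\cdot\mathrm{OPT}\quad\text{for every tour }T.\tag{1}$$
In particular, we may assume $\mathrm{OPT}>0$.

**Lemma 1.** *For all $X,Y\subseteq V$,*
$$\sum_{u\in X}\sum_{v\in Y}p_up_v\,\rho(u,v)\le(p(X)+2)(p(Y)+2)\,\mathrm{OPT}.$$

*Proof.* For every outcome $A$,
$$c(T^*[A])\ \ge\sum_{u\in X\cap A}\ \sum_{v\in Y\cap A}\frac{\rho(u,v)}{|X\cap A|\,|Y\cap A|},$$
because the right side is either empty or an average of lower bounds. Terms with $u=v$ vanish. For $u\ne v$, the event $u,v\in A$ has probability $p_up_v$. Conditioned on this event, $|X\cap A|$ and $|Y\cap A|$ have expectations at most $p(X)+2$ and $p(Y)+2$. Take expectations, and in each term apply Jensen's inequality to the convex function $(s,t)\mapsto1/(st)$ on $\mathbb R_{>0}^2$. ∎

Every tour satisfies $f(T)\le\sum_{u\ne v}p_up_v\,c(u,v)$. So if $p(V)\le3$, Lemma 1 with $X=Y=V$ shows that every tour is a $25$-approximation. From now on assume $p(V)>3$.

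**Tokens.** Let $k$ be the power of two with $n\le k<2n$. Call $v$ *heavy* if $p_v\ge1/k$, and *light* otherwise. Let $H$ and $L$ be the sets of heavy and light vertices. Then $p(L)\le1$ and $p(H)>2$.

For each $v\in H$ choose an integer $m_v$ between $\lfloor kp_v\rfloor$ and $2\lfloor kp_v\rfloor$, such that $N=\sum_{v\in H}m_v$ is a power of two, say $N=2^D$. This is possible because the attainable sums form an integer interval $[M,2M]$ with $M\ge1$. We have
$$kp_v/2\le m_v\le2kp_v,\qquad k<kp(H)/2\le N<4n^2.\tag{2}$$
Hence $k$ divides $N$, and $1+\log_2k\le D=O(\log n)$.

Place $m_v$ distinct *tokens* at each heavy vertex $v$. Tokens inherit their distances from their vertices.

Light vertices will be served by round trips from a single token $r$, at expected cost
$$R(r)=\sum_{v\in L}p_v\,\rho(r,v).$$

## 3. Plans, skeletons and tolls

In this section and the next, intervals consist of integers. A *cell* of width $w\in\{1,2,4,\dots,N\}$ is an interval $[a,a+w)\subseteq[0,N)$ such that $w$ divides $a$. Its *ends* are $a$ and $a+w$. A *block* is a cell of width $k$.

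A *plan* with *root* $r$ is a sequence of tokens $x=(x_0,\dots,x_N)$ with $x_0=x_N=r$. Tokens may be repeated or omitted. For a position $i\in[0,N)$, let $[a,b)$ be the cell of width $w$ containing $i$, and put
$$d_{i,w}(x)=c(x_a,x_i)+c(x_i,x_b).$$
The *skeleton length* of $x$ and the *toll* of position $i$ are
$$\ell(x)=\sum_{\text{blocks }[a,b)}c(x_a,x_b),\qquad t_i(x)=\frac1{k^2}\sum_{w\in\{1,2,4,\dots,k\}}w\,d_{i,w}(x).$$

These quantities pay for visiting a sparse random set of positions.

**Lemma 2.** *Let $x$ be a plan and $I\subseteq[0,N)$. Let $J$ be a random subset of $I$ with $\Pr[i\in J]\le2/k$ for all $i$, and $\Pr[i,j\in J]\le4/k^2$ for all $i\ne j$. Consider the closed walk that visits $x_i$ for $i\in J\cup\{0,k,2k,\dots,N\}$, in increasing order of $i$. Its expected length is at most*
$$\ell(x)+4\sum_{i\in I}t_i(x).$$

*Proof.* Fix a block $Q=[a,b)$. The part of the walk from position $a$ to position $b$ has length at most
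$$c(x_a,x_b)+\sum_{i\in J\cap Q}d_{i,k}(x)+\sum_{\substack{i,j\in J\cap Q\\ i<j}}c(x_i,x_j).$$
For $i<j$ in $Q$, take the smallest cell containing both. Let $m$ be its midpoint and let $w<k$ be the width of its halves. Then $i$ lies in the left half and $j$ in the right half, so
$$c(x_i,x_j)\le c(x_i,x_m)+c(x_m,x_j)\le d_{i,w}(x)+d_{j,w}(x).$$
A given term $d_{i,w}(x)$ is charged in this way by at most $w$ pairs, since the partner of $i$ must lie in the other half. The expected length of this part of the walk is therefore at most
$$c(x_a,x_b)+\sum_{i\in I\cap Q}\Big(\frac2k\,d_{i,k}(x)+\frac4{k^2}\sum_{w\in\{1,2,4,\dots,k/2\}}w\,d_{i,w}(x)\Big).$$
The expression in parentheses is at most $4t_i(x)$. Sum over the blocks. ∎

Conversely, a random rotation of the optimal tour gives a good plan.

**Lemma 3.** *There is a plan $x^*$, with root $r^*$, such that every token occurs exactly once among $x^*_0,\dots,x^*_{N-1}$ and*
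$$\ell(x^*)+\frac1D\sum_{i=0}^{N-1}t_i(x^*)+R(r^*)\le56\,\mathrm{OPT}.$$

*Proof.* List the tokens in the cyclic order of $T^*$ as $y_0,\dots,y_{N-1}$, keeping the tokens of each vertex consecutive. Read indices modulo $N$, and put $C_\Delta=\sum_{j=0}^{N-1}c(y_j,y_{j+\Delta})$. Note that $C_0=0$.

Mark each token independently with probability $q=1/(2k)$, and let $A'$ be the set of vertices with a marked token. Each heavy vertex $v$ lies in $A'$ independently, with probability at most $m_vq\le p_v$. We can therefore couple $A'$ and $A$ so that $A'\subseteq A$. The closed walk through the marked tokens, in cyclic order, has length $c(T^*[A'])\le c(T^*[A])$.

For $1\le\Delta\le k$, this walk steps directly from $y_j$ to $y_{j+\Delta}$ with probability $q^2(1-q)^{\Delta-1}\ge1/(8k^2)$, where we use $k<N$. Hence
$$\sum_{\Delta=1}^kC_\Delta\le8k^2\,\mathrm{OPT}.$$

Now choose $s\in[0,N)$ uniformly at random and define a plan by $x_i=y_{i+s}$. Then $\mathbb E\,c(x_i,x_{i+\Delta})=C_\Delta/N$. There are $N/w$ cells of width $w$, so for every width $w\le k$,
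$$\mathbb E\Big[\frac w{k^2}\sum_{i=0}^{N-1}d_{i,w}(x)\Big]=\frac1{k^2}\sum_{\Delta=0}^{w-1}\big(C_\Delta+C_{w-\Delta}\big)\le16\,\mathrm{OPT}.\tag{3}$$
We bound the three terms of the lemma in expectation.

- The triangle inequality gives $\ell(x)\le\frac1k\sum_i d_{i,k}(x)$. So (3) with $w=k$ yields $\mathbb E\,\ell(x)\le16\,\mathrm{OPT}$.
- Summing (3) over the at most $D$ widths $w\le k$ yields $\mathbb E\sum_it_i(x)\le16D\,\mathrm{OPT}$.
- By (2), the root $x_0$ lies at $u\in H$ with probability $m_u/N\le4p_u/p(H)$. So Lemma 1 yields
$$\mathbb E\,R(x_0)\le\frac4{p(H)}\,(p(H)+2)(p(L)+2)\,\mathrm{OPT}\le24\,\mathrm{OPT}.$$

Since $16+16+24=56$, some value of $s$ gives the required plan. ∎

## 4. Recursive greedy

Fix a number $\lambda>0$. Call position $i\in[0,N)$ of a plan $x$ *cheap* if $t_i(x)\le D\lambda$. Let $S(x)$ be the set of tokens that occur at cheap positions of $x$.

**Lemma 4.** *Given $\lambda$, a token $r$ and a set $U$ of tokens, we can compute in time $n^{O(\log n)}$ a plan $x$ with root $r$ such that every plan $x'$ with root $r$ satisfies*
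$$(D+1)\lambda\,|U\cap S(x)|-\ell(x)\ \ge\ \lambda\,|U\cap S(x')|-\ell(x').$$

*Proof.* Distribute the skeleton length by giving each position of a block $[a,b)$ the share $c(x_a,x_b)/k$. For a cell $Q$, let $\ell_Q(x)$ be the total share of its positions, and let $S_Q(x)$ be the set of tokens at its cheap positions.

The *frame* of $Q$ is the set of ends of all cells containing $Q$, including $Q$ itself. The *interior* of $Q$ is the set of positions strictly between its ends. Every cell that meets $Q$ either contains $Q$ or is contained in it. Hence **$\ell_Q(x)$ and $S_Q(x)$ depend only on the entries of $x$ on the frame and interior of $Q$.**

The following procedure is called with the entries on the frame of $Q$ already fixed, and it chooses the entries on the interior.

> **Fill$(Q,U)$**, for a cell $Q$ of width $2^h$.
>
> If $h=0$, there is nothing to choose. Otherwise let $m$ be the midpoint of $Q$ and let $Q_1,Q_2$ be its halves. For every token $z$, make the following trial:
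>
> 1. set $x_m=z$;
> 2. call Fill$(Q_1,U)$;
> 3. call Fill$(Q_2,\,U\setminus S_{Q_1}(x))$.
>
> Keep the entries of a trial that maximizes $(h+1)\lambda\,|U\cap S_Q(x)|-\ell_Q(x)$.

The frame of each half is the frame of $Q$ together with $m$. So both calls are well defined, and the second does not change $S_{Q_1}(x)$ or $\ell_{Q_1}(x)$.

We claim that for every plan $x'$ agreeing with the fixed entries on the frame of $Q$, the result satisfies
$$(h+1)\lambda\,|U\cap S_Q(x)|-\ell_Q(x)\ \ge\ \lambda\,|U\cap S_Q(x')|-\ell_Q(x').\tag{4}$$

We use induction on $h$. For $h=0$ the interior is empty, so the two sides are equal. For $h\ge1$ it suffices to prove (4) for the trial $z=x'_m$. In that trial, put
$$G_1=U\cap S_{Q_1}(x),\qquad G_2=(U\setminus G_1)\cap S_{Q_2}(x).$$
The induction hypothesis for the two calls gives
$$\begin{aligned}
h\lambda|G_1|-\ell_{Q_1}(x)&\ \ge\ \lambda\,|U\cap S_{Q_1}(x')|-\ell_{Q_1}(x'),\\
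h\lambda|G_2|-\ell_{Q_2}(x)&\ \ge\ \lambda\,|U\cap S_{Q_2}(x')|-\lambda|G_1|-\ell_{Q_2}(x').
\end{aligned}$$
The second line uses that removing $G_1$ from $U$ loses at most $|G_1|$ tokens. Add the two inequalities and move $\lambda|G_1|$ to the left. Since $|G_1|+|G_2|=|U\cap S_Q(x)|$ and $S_Q(x')=S_{Q_1}(x')\cup S_{Q_2}(x')$, we obtain (4).

The frame of $[0,N)$ is $\{0,N\}$. So setting $x_0=x_N=r$ and calling Fill$([0,N),U)$ gives the required plan. Each call makes at most $2N$ recursive calls and does polynomial additional work. The depth is $D$, so the running time is $(2N)^D\,n^{O(1)}=n^{O(\log n)}$. ∎

## 5. Proof of the theorem

We first give a randomized algorithm, which already proves [CPT, Theorem 1.3], and then derandomize it.

### The algorithm

Suppose for now that we know the root $r=r^*$ from Lemma 3 and a number $B$ with $56\,\mathrm{OPT}\le B\le112\,\mathrm{OPT}$. Start with an empty list, and let $U$ be the set of all tokens. While $U\ne\emptyset$, perform the following *round*.

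1. Put $\lambda=3B/|U|$, and compute a plan $x$ with root $r$ by Lemma 4. Let $G=U\cap S(x)$.
2. For each token of $G$, select one cheap position of $x$ that holds it. Let $I$ be the set of selected positions.
3. Append the tokens $x_i$, $i\in I$, to the list in increasing order of $i$. Remove $G$ from $U$.

We show below that $G$ is never empty, so the list eventually contains every token exactly once. For each heavy vertex independently, *keep* one of its tokens uniformly at random and delete the others. Append the light vertices in any order. Read cyclically, the result is a tour $T$.

### The cost of one round

By Lemma 3, $\ell(x^*)\le B$ and $\sum_it_i(x^*)\le DB$. Hence at most $DB/(D\lambda)=|U|/3$ positions of $x^*$ are not cheap. Since $x^*$ contains every token, $|U\cap S(x^*)|\ge2|U|/3$. Lemma 4 with $x'=x^*$ now gives
$$(D+1)\lambda|G|-\ell(x)\ \ge\ 2B-B\ >\ 0.$$
Thus $G\ne\emptyset$, so there are at most $N$ rounds, and $\ell(x)\le(D+1)\lambda|G|$. Each of the $|G|$ positions in $I$ has toll at most $D\lambda$. Therefore
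$$\ell(x)+4\sum_{i\in I}t_i(x)\ \le\ (5D+1)\lambda|G|\ \le\ 18DB\,\frac{|G|}{|U|}.\tag{5}$$

### The cost of the tour

Call a token *live* if it is kept and its vertex is active. By (2), a token of $v$ is live with probability $p_v/m_v\le2/k$. Two tokens of different vertices are live independently, and two distinct tokens of the same vertex are never both live.

The rounds use no randomness, and within a round the positions in $I$ hold distinct tokens. So Lemma 2 applies to each round with $J=\{i\in I:x_i\text{ is live}\}$. It gives a closed walk from $r$ that visits the live tokens of $G$ in list order, with expected length bounded by (5).

Concatenate these walks in the order of the rounds. Then append a round trip from $r$ to each active light vertex, in list order. The cycle $T[A]$ is obtained from this closed walk by shortcutting. Taking expectations over both $A$ and the kept tokens,
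$$\mathbb E\,f(T)\ \le\ R(r)+18DB\sum_{\text{rounds}}\frac{|G|}{|U|}.$$
By Lemma 3, $R(r)\le B$. In each round $|G|/|U|\le\sum_{j=|U|-|G|+1}^{|U|}1/j$, so the sum over all rounds is at most $\sum_{j=1}^N1/j\le1+\ln N$. Hence
$$\mathbb E\,f(T)\ \le\ B+18DB\,(1+\ln N)\ =\ O(\log^2n)\cdot\mathrm{OPT}.$$

### Finding $r$ and $B$

The objective can be evaluated in polynomial time, because
$$f(T)=\sum_{u\ne v}c(u,v)\,p_up_v\prod_{u'}(1-p_{u'}),$$
where $u'$ ranges over the vertices strictly between $u$ and $v$ along $T$.

Take any tour $T_0$. By (1), one of the numbers $56f(T_0)/2^j$, for integers $0\le j\le\log_2n$, is a valid choice of $B$. Run the algorithm with each of these numbers and each token $r$, abandoning a run if some round has $G=\emptyset$. Return the best tour found.

There are polynomially many runs, each with at most $N$ rounds, so the total time is $n^{O(\log n)}$.

### Derandomization

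Choose the kept tokens one vertex at a time, always minimizing the conditional expectation of $f(T)$. This expectation then never increases, and it remains to show that it can be computed in polynomial time.

Regard each light vertex as a single token that is always kept. Let $\pi(z)$ be the probability that token $z$ is live, given the choices made so far. For a token of $v$, this is $p_v/m_v$, $p_v$ or $0$. Different vertices are independent, and each has at most one live token. So the conditional expectation of $f(T)$ equals
$$\sum_{z,z'}c(z,z')\,\pi(z)\,\pi(z')\prod_u\big(1-\pi_u(z,z')\big).$$
Here $(z,z')$ ranges over ordered pairs of tokens of two different vertices, and $u$ ranges over the other $n-2$ vertices. The quantity $\pi_u(z,z')$ is the sum of $\pi$ over the tokens of $u$ strictly between $z$ and $z'$ along the cyclic list. This expression can be evaluated in polynomial time, which completes the proof of the theorem. ∎
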